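\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{remark}{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\al{\alpha}
\def\vp{\varphi}
\def\la{\lambda}
\def\ep{\varepsilon}

\begin{document}
\title{Positive Legendrian loops by sliding a curl}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Legendrian immersion, positive loop}
\subjclass{53D10}
\begin{abstract}
Laudenbach's positive loops of Legendrian immersions can be built from one
explicit plane curve and a partition of unity.
\end{abstract}
\maketitle

\section{Introduction}

We give an elementary proof of the following theorem of F.~Laudenbach
\cite{laud}.

\begin{thm}\label{main}
Let $L$ be a closed manifold of dimension $n\geq1$, and equip $J^1(L,\R)$ with
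the contact form $\al=dz-p\,dq$. The zero section is the base point of a smooth
loop of Legendrian immersions $\vp_t:L\to J^1(L,\R)$, $t\in S^1$, such that
$\al(\partial\vp/\partial t)>0$ everywhere. Such loops exist arbitrarily
$C^0$-close to the constant loop.\footnote{As noted in \cite{laud}, the same
then holds for any Legendrian immersion $f$ of $L$ into a cooriented contact
manifold. Indeed, by the Legendrian neighborhood theorem \cite[\S2.5]{geiges},
applied in the normal bundle of $f$, the map $f$ extends to a
coorientation-preserving contact immersion of a neighborhood of the zero
section. Compose a small loop with this extension.}
\end{thm}

V.~Colin, E.~Ferrand and P.~Pushkar \cite{cfp} showed that no such loop consists
of embeddings. They also proved the existence statement for $L=S^1$, by
translating a curve contained in $\{p>0\}$ and closing up with a vertical motion.
Laudenbach's proof first constructs a formal solution, then makes it genuine by
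induction over the skeleta of a cubication, with the methods of \cite{em}. For
loose Legendrian embeddings, positive loops were obtained by G.~Liu \cite{liu},
who rotates wrinkles at successively higher speeds in annuli covering $L$, and
under a hypothesis on $T^*L$ by D.~Pancholi, J.~L.~P\'erez and F.~Presas
\cite{ppp}. They also follow from L.~Nakamura's isotopies of small energy
\cite{nak}; see \cite{hs}. These three proofs rely on Murphy's $h$-principle.

The proof below uses no $h$-principle, approximation theorem or induction over
cells. Sliding a curl across a small open set lowers the zero section by $1$,
and over that set the motion is non-negative. Multiplying by a suitable function
makes the negative part of the motion, which occurs elsewhere, as small as we
please. Finitely many such moves, followed by a vertical correction, give the
loop.

Several ingredients are borrowed. The sliding and the vertical correction come
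from \cite[\S2]{cfp}; the latter also underlies the criterion for positive loops
in \cite{hs}. We pass to higher dimensions by front spinning, as in \cite{ees},
and a covering by annuli already appears in \cite{liu}. Contracting the fibers of
a jet space to reduce a Hamiltonian is a known device; see \cite[\S2]{nak}, where
it is credited to G.~Dimitroglou Rizell and M.~Sullivan. What seems to be new is
the explicit local move, and the use of a partition of unity as a family of
contraction factors, which lets us add up the local moves with a single
inequality.

\section{Local descents}

We write $q:J^1(L,\R)\to L$ for the projection, and
$j^1u(x)=(x,d_xu,u(x))$ for the $1$-jet of a function $u$. Thus $j^10$ is the
zero section, and $j^1(-1)$ is its translate at height $-1$.

\begin{defn}
A \emph{path} is a smooth family $\vp_t:L\to J^1(L,\R)$ of Legendrian
immersions, where $t$ runs over a compact interval, which is constant for $t$
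near each end. Its \emph{speed} is the function
$h(x,t)=\al\bigl(\partial_t\vp_t(x)\bigr)$. The path is \emph{non-negative over}
$U\subset L$ if $h(x,t)\geq0$ whenever $q(\vp_t(x))\in U$.
\end{defn}

Paths with matching ends concatenate smoothly. We begin on the real line, with
the curl: a Legendrian curve which loses height although its slope is never
negative.

\begin{lemma}\label{curl}
There is a smooth family of Legendrian immersions
$\la_s=(Q_s,P_s,Z_s):\R\to J^1(\R,\R)$, $s\in[0,1]$, such that:
\begin{itemize}
\item[1)] $\la_0=j^10$, and $P_s\geq0$ for all $s$;
\item[2)] $\la_s(r)=(r,0,0)$ for $r\leq-1$, and $\la_s(r)=(r,0,a(s))$ for
$r\geq1$, where $a(0)=0$ and $a(1)=-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a smooth function $b\geq0$, not identically zero, supported in $[-1,1]$.
After multiplying it by a positive constant, we have $\int (b')^4-\int b=1$. Set
\[
Q_s(r)=r+s\,b'(r)^3,\qquad P_s(r)=s\,b(r),\qquad
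Z_s(r)=\int_{-\infty}^rP_s\,dQ_s .
\]
This curve is Legendrian by the choice of $Z_s$. It is immersed, because
$Q_s'=1+3s(b')^2b''$ equals $1$ wherever $P_s'=sb'$ vanishes. Integration by
parts gives
\[
a(s)=\int_\R P_s\,dQ_s=s\int b-s^2\int (b')^4 ,
\]
so $a(0)=0$ and $a(1)=-1$.
\end{proof}

\begin{prop}\label{line}
There is a path $\ell_t:\R\to J^1(\R,\R)$, $t\in[0,1]$, from $j^10$ to $j^1(-1)$,
which is non-negative over $(-1,1)$ and has the form $\ell_t(r)=(r,0,z_\pm(t))$
for all $t$ when $\pm r$ is large enough.
\end{prop}

\begin{proof}
Choose $C\geq2$ such that $|Q_s|\leq C-1$ on $[-1,1]$ for all $s$. Move the curl
to the position $c$ by setting
\[
\la_{s,c}(r)=\la_s(r-c)+(c,0,0).
\]
This point is $(r,0,0)$ if $r\leq c-1$, and $(r,0,a(s))$ if $r\geq c+1$. If
$|r-c|\leq1$ and $c=\pm C$, it does not lie over $(-1,1)$. The path has three
stages, each run monotonically and constant near its ends.

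\emph{Create the curl on the right.} Follow $\la_{s,C}$ as $s$ goes from $0$
to $1$. A point lying over $(-1,1)$ has $r<C-1$, so it stays at $(r,0,0)$
throughout this stage. Its speed is zero.

\emph{Slide it to the left.} Follow $\la_{1,c}$ as $c$ decreases from $C$ to
$-C$. We have $\partial_c\la_{1,c}=(1,0,0)-\partial_r\la_{1,c}$, and $\al$
vanishes on $\partial_r\la_{1,c}$. So the speed is $-\dot c\,P_1(r-c)\geq0$.

\emph{Remove it, keeping its right side fixed.} Follow
$\la_{s,-C}-(0,0,1+a(s))$ as $s$ goes from $1$ to $0$. This starts at
$\la_{1,-C}$ and ends at $j^1(-1)$. A point lying over $(-1,1)$ has $r>-C+1$, so
it stays at $(r,0,-1)$ throughout this stage. Its speed is zero.

In all three stages, $\ell_t(r)$ has the required form for $|r|\geq C+1$.
\end{proof}

Spinning this path around a sphere gives its analogue on $L$.

\begin{prop}\label{local}
Let $W$ be a neighborhood of a point $y\in L$. There are an open neighborhood $U$
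of $y$ and a path $\vp_t:L\to J^1(L,\R)$, $t\in[0,1]$, from $j^10$ to $j^1(-1)$,
such that:
\begin{itemize}
\item[1)] the path is non-negative over $U$;
\item[2)] each map $q\circ\vp_t$ sends $W$ into $W$ and is the identity outside
$W$.
\end{itemize}
\end{prop}

\begin{proof}
After shrinking $W$, identify it with $\R^n$ so that $y$ lies on the unit sphere.
The coordinates $(\theta,r)\mapsto e^r\theta$ identify $W\setminus\{0\}$ with
$S^{n-1}\times\R$, and its jet space with $T^*S^{n-1}\times J^1(\R,\R)$. On
$W\setminus\{0\}$, set
\[
\vp_t(\theta,r)=\bigl(0_\theta,\ \ell_t(r)\bigr),
\]
where $0_\theta$ is the zero covector at $\theta$. These are Legendrian
immersions, and the speed at $(\theta,r)$ is that of $\ell_t$ at $r$. Near the
origin, $\vp_t$ is the $1$-jet of the constant $z_-(t)$. Outside a closed ball of
$\R^n$, it is the $1$-jet of the constant $z_+(t)$. These two jets extend $\vp_t$
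smoothly to the origin and to $L\setminus W$, respectively. Then 2) holds, and
so does 1) with $U=S^{n-1}\times(-1,1)$.
\end{proof}

\section{From descents to a loop}

For smooth functions $\rho>0$ and $u$ on $L$, consider the diffeomorphism of
$J^1(L,\R)$ given by
\[
A_{\rho,u}(q,p,z)=\bigl(q,\ \rho p+z\,d\rho+du,\ \rho z+u\bigr),
\]
where $\rho$, $u$ and their differentials are evaluated at $q$. It preserves $q$,
sends $j^1f$ to $j^1(\rho f+u)$, and satisfies $A_{\rho,u}^*\al=\rho\,\al$. Hence
it takes a path $\vp_t$ of speed $h$ to a path of speed $\rho(q(\vp_t(x)))\,h(x,t)$.

\begin{proof}[Proof of Theorem \ref{main}]
Fix a Riemannian metric on $L$ and a number $\delta>0$. Apply Proposition
\ref{local} at each point, with $W$ of diameter less than $\delta$. By
compactness we get an open cover $U_1,\dots,U_m$ of $L$ and paths
$\vp^1,\dots,\vp^m$ from $j^10$ to $j^1(-1)$, with $\vp^i$ non-negative over
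$U_i$. Choose $M>0$ such that their speeds satisfy $h_i\geq-M$ everywhere. Let
$g_1,\dots,g_m$ be a partition of unity subordinate to the cover, and put
\[
\ep=\frac1{mM},\qquad \rho_i=g_i+\ep,\qquad u_i=-(\rho_1+\dots+\rho_i).
\]
Then $u_0=0$, and $u_m$ is the constant $-K$, where $K=1+m\ep$.

The path $A_{\rho_i,u_{i-1}}\circ\vp^i_t$ goes from $j^1u_{i-1}$ to $j^1u_i$. Its
speed is
\[
g_i\bigl(q(\vp^i_t(x))\bigr)\,h_i(x,t)+\ep\,h_i(x,t)\ \geq\ -\ep M=-\frac1m ,
\]
because $g_i$ vanishes outside $U_i$, while $h_i\geq0$ over $U_i$. Concatenating
these $m$ paths gives a path $\psi_t$, $t\in[0,m]$, from $j^10$ to $j^1(-K)$, of
speed at least $-1/m$. Now set
\[
\vp_t=\psi_t+(0,0,Kt/m).
\]
These are Legendrian immersions, and
\[
\al(\partial\vp/\partial t)\ \geq\ \frac{K-1}m=\ep>0 .
\]
We have $\vp_t=j^1(Kt/m)$ near $t=0$, and $\vp_t=j^1(K(t-m)/m)$ near $t=m$. So
$\vp_t$ is a smooth positive loop, parametrized by $\R/m\Z$ and based at the zero
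section.

By item 2) of Proposition \ref{local}, the point $q(\vp_t(x))$ is always within
$\delta$ of $x$. Finally, compose the loop with
$A_{\eta,0}(q,p,z)=(q,\eta p,\eta z)$ for a small constant $\eta>0$. This
preserves positivity, the base point and $q\circ\vp_t$, and makes $p$ and $z$
uniformly small. Since $\delta$ was arbitrary, the loop can be made as
$C^0$-close to the constant loop as we wish.
\end{proof}

\begin{remark}
This loop is contractible among based loops of Legendrian immersions. For
$\sigma\in[0,1]$, repeat the construction with $\la_{\sigma s}$ in place of
$\la_s$, use the vertical shift $a(\sigma)-a(\sigma s)$ in the third stage, and
multiply the $u_i$ and $K$ by $-a(\sigma)$. Keep all other choices. The result is
a family of based loops, equal to ours for $\sigma=1$ and constant for
$\sigma=0$.
\end{remark}

\end{document}
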